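\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{tha}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@subsection\makeatother
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\hC}{\hat{\C}}
\newcommand{\hD}{\hat{\D}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Coker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
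\newcommand{\sk}{\operatorname{sk}}
\newcommand{\cosk}{\operatorname{cosk}}
\newcommand{\holim}{\operatorname{holim}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Xh}[1]{\hat X\langle #1\rangle}
\newcommand{\HL}[3]{H^{#1}_{\Lambda}(#2;\,#3)}
\begin{document}
\title{Modified Postnikov towers by pullback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Blanc's obstruction theory for lifting an object
along a special spherical functor. Such a functor has a right adjoint on the
level of homotopy theories, and each stage of the modified Postnikov tower is
obtained from the preceding one by a single homotopy pullback. The proof also
shows that the first of Blanc's two classifying invariants determines the
second.
\end{abstract}
\maketitle

\section{Introduction}

Which spaces have a given chain complex? Which spaces are suspensions? Which
simplicial $\Pi$-algebras come from simplicial spaces? Each of these questions
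asks for the fiber of a functor $T:\C\to\D$ over an object $G$.

Blanc \cite{Bl} treats them together, for a class of functors which he calls
\emph{special spherical}. The homotopy groups of $X$ and $TX$ are related by
an exact sequence
\begin{equation}\label{eles}
\dotsb\to\Gamma_kX\to\pi_kX\xra{h_k}\pi_kTX\xra{\partial}\Gamma_{k-1}X\to\dotsb,
\end{equation}
and $X$ is assembled from its \emph{modified Postnikov sections} $\Xh{n}$,
which retain $\pi_kX$ for $k\leq n$ and the image of $h_{n+1}$. His main
result, \cite[Theorem 6.8]{Bl}, may be summarized as follows. Here
$\Lambda=\pi_0G$, and the standing conventions are those of \S\ref{sspecial}.

\begin{tha}
Each realization $X$ of $G$ is the homotopy limit of its modified Postnikov
tower, and there are compatible maps $G\to T\Xh{n}$ inducing equivalences
$P_{n+1}G\simeq P_{n+1}T\Xh{n}$. Conversely, the homotopy limit of any such
tower realizes $G$.

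A tower given through level $n$ extends to level $n+1$ if and only if a class
$\chi_n\in\HL{n+3}{G}{\Gamma_{n+1}\Xh{n}}$ vanishes. An extension is
determined by:
\begin{itemize}
\item a lift $\lambda:P_{n+2}G\to P_{n+2}T\Xh{n}$ of the given equivalence,
these lifts forming a torsor under $\HL{n+2}{G}{\Gamma_{n+1}\Xh{n}}$;
\item a class $\hat k_n\in\HL{n+2}{\Xh{n}}{K_{n+1}}$, where
$K_{n+1}=\Cok\pi_{n+2}\lambda$.
\end{itemize}
\end{tha}

The full statement is Theorem \ref{tmain}.

Blanc goes from $\Xh{n}$ to $\Xh{n+1}$ in two steps, adding first the kernel
of $h_{n+1}$ and then the image of $h_{n+2}$. For this he compares
$k$-invariant squares in $\C$ and $\D$, expresses module extensions as
cohomology classes, introduces modified $k$-invariants, and analyzes their
indeterminacy. We replace all of this by one formula. The functor $T$ has a
right adjoint $R$, and
$$
\Xh{n+1}~=~\Xh{n}\times_{RP_{n+2}T\Xh{n}}RP_{n+2}G.
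$$
To verify the formula one needs only the five lemma and the fact that $\Gamma$
raises the connectivity of maps. We prove this fact, and the existence of $R$,
from the definitions. No result of \cite{Bl} is used.

The argument gives somewhat more than the original one. Blanc's hypothesis
that $T$ preserves cohomology is not needed. Moreover, the whole space of
extensions is equivalent to the space of lifts $\lambda$. In particular
$\hat k_n$ is determined by $\lambda$, and cannot be prescribed freely
(Remark \ref{rfree}).

\subsection{Related work}
The prototype of \eqref{eles} is Whitehead's sequence \cite{W}. Baues
\cite[Ch.~VI]{Ba} bases a general cellular obstruction theory on a sequence of
this kind. For simplicial spaces \eqref{eles} is the spiral sequence of
\cite{DKS2}, and the case of a constant simplicial $\Pi$-algebra is the
theory of Blanc, Dwyer and Goerss \cite{BDG}.

The closest later work is Pstr\k{a}gowski's simplification \cite{P} of
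\cite{BDG}, generalized by Balderrama \cite{Bal}. From \cite{P} we take the
idea of viewing \eqref{eles} as the sequence of the unit of an adjunction.
Those papers realize discrete objects $G$, for which ordinary Postnikov towers
suffice. Balderrama and Pstr\k{a}gowski \cite{BP} allow non-discrete $G$, for
the functors induced by truncating a Malcev theory. Their tower is a different
one: its stages lie in a sequence of intermediate $\infty$-categories, which
they control by a deformation theory of $\infty$-categories.

The other ingredients also have precedents. Correcting the homology of a space
by successive pullbacks goes back to Dror's acyclic tower \cite{Dr} and to
\cite{DD}. For chains and suspension, Proposition \ref{pconn} is a form of the
relative Hurewicz and Freudenthal theorems; see \cite[\S2]{Du} for cubical
versions. Lemma \ref{lbrown} is Brown's representability argument \cite{Br}.
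Lemma \ref{lres} rests on the familiar description of Postnikov sections as
coskeleta; truncations are similarly expressed as geometric realizations in
\cite{BP}.

\subsection{Notation and conventions}\label{snot}
Item numbers in \cite{Bl} refer to the arXiv version. We work in the
$\infty$-categories underlying our model categories. Thus limits, colimits,
fibers and mapping spaces are homotopy invariant, diagrams commute by specified
homotopies, and any tower may be represented by a tower of fibrations. The
model structures themselves appear only in Section \ref{cres}.

The colimit $|V_\bullet|$ of a simplicial object is its \emph{geometric
realization}. We use two standard facts about a map $f_\bullet$ of simplicial
spaces.
\begin{enumerate}
\item[(R1)] If $f_i$ is $(m-i)$-connected for all $i$, then $|f_\bullet|$ is
$m$-connected \cite[Lemma 2.4]{ER}.
\item[(R2)] Suppose that $f_\bullet$ is pointed, becomes a map of simplicial
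group objects in the homotopy category, and is onto on $\pi_0$ in each degree.
Then the fiber of $|f_\bullet|$ is the geometric realization of the fibers of
the $f_i$ \cite[B.3.1 and Theorem B.4]{BF}.
\end{enumerate}

\subsection{Organization}
Section \ref{csph} recalls the setting and isolates the three properties of
$T$ that we use. They are verified in Section \ref{cres}. Section \ref{cconn}
contains the connectivity estimate, and Section \ref{cfib} the pullback
construction and the theorem. Examples follow in Section \ref{cex}.

\section{Spherical categories and functors}\label{csph}

\subsection{Spherical categories}\label{ssph}
The axioms for a spherical model category \cite[\S1.20]{Bl} provide a pointed,
complete and cocomplete $\infty$-category with the following structure.
\begin{enumerate}
\item[(S1)] There is a set of homotopy cogroup objects $A$, the \emph{models},
such that the graded groups $\pi_kX:=(\pi_k\map(A,X))_A$, $k\geq0$, detect
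equivalences. The functor $\pi_0$ takes values in a variety of graded groups
with operators, called \emph{algebras}, and each higher $\pi_kX$ is a module
over $\pi_0X$. A \emph{module} $M$ over an algebra $L$ is the kernel of an
abelian group object $L\ltimes M\to L$ in algebras over $L$.
\item[(S2)] There are functorial Postnikov towers
$X\to\dotsb\to P_1X\to P_0X$. For each algebra $L$ there is an object $BL$,
unique up to equivalence, with $\pi_0BL=L$ and no higher homotopy.
\item[(S3)] For each $L$-module $M$ and $m\geq1$ there is an object $E^L(M,m)$
over $BL$, with a section, whose only homotopy is $\pi_0=L$ and $\pi_m=M$. For
$n\geq0$ and $L=\pi_0X$ there is a pullback square, natural in $X$:
\begin{equation}\label{ekinv}
\vcenter{\xymatrix{
P_{n+1}X\ar[r]\ar[d]&BL\ar[d]\\
P_nX\ar[r]^-{k_n}&E^L(\pi_{n+1}X,n+2).
}}
\end{equation}
\end{enumerate}

A map is \emph{$n$-connected} if it is bijective on $\pi_k$ for $k<n$ and onto
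on $\pi_n$. An object is \emph{$n$-truncated} if $\pi_k=0$ for $k>n$. Both
natural maps $P_n\to P_nP_n$ are equivalences, so $P_n$ is left adjoint to the
inclusion of the $n$-truncated objects \cite[Prop.~5.2.7.4]{Lu}.

Any object over $BL$ with a section and with the homotopy of $E^L(M,m)$ is the
loop object of $E^L(M,m+1)$ over $BL$, because the section trivializes its
$k$-invariant. Hence these properties characterize $E^L(M,m)$. For $X$ over
$BL$ one sets
$$
H^m_L(X;M):=\pi_0\map_{/BL}(X,E^L(M,m)).
$$
As usual, the action of $\Aut_L(M)$ on this group is that of the
self-equivalences of $E^L(M,m)$ under and over $BL$.

\subsection{Special spherical functors}\label{sspecial}
Let $T:\C\to\D$ be a functor between spherical model categories. It is
understood that $T$ preserves weak equivalences between cofibrant objects, and
is evaluated on such objects. The maps $\map(A,X)\to\map(TA,TX)$ induce the
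homomorphisms $h_k$ of \eqref{eles}, and the $\Gamma_kX$ are the homotopy
groups of their fibers. Write $\phi_L:L\to\pi_0TBL$ for $h_0$ when $X=BL$.

Of the conditions which make $T$ special spherical, we need only these:
\begin{enumerate}
\item[(T1)] $T$ gives a bijection between the two sets of models, and
preserves coproducts of models \cite[4.1(i),(ii)]{Bl}.
\item[(T2)] $\C=s\hC$ and $\D=s\hD$ are resolution model categories
\cite[\S2.4]{Bl}, and $T$ is obtained by applying a functor $\hC\to\hD$ in
each degree \cite[5.1(i)]{Bl}.
\item[(T3)] $\phi$ is an isomorphism on modules: $\phi_{L\ltimes M}$ maps $M$
isomorphically onto the kernel of $\pi_0TB(L\ltimes M)\to\pi_0TBL$
\cite[5.1(ii),(iii)]{Bl}.
\item[(T4)] $\pi_1TBL=0$ for every $L$. This is \cite[5.1(iv)]{Bl} for the
object $E^L(0,1)=BL$.
\end{enumerate}

As in \cite[\S6.1]{Bl}, we fix $G\in\D$ and an algebra $\Lambda$ for $\C$ such
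that $\phi_\Lambda$ is bijective and $\pi_0G\cong\pi_0TB\Lambda$. We write
$\Lambda$ for $\pi_0G$ as well. A \emph{realization} of $G$ is an object
$X\in\C$ with $\pi_0X\cong\Lambda$, together with an equivalence $G\simeq TX$.
The condition on $\pi_0X$ is automatic when $T$ induces an equivalence between
the two categories of algebras.

\subsection{Three properties}\label{shyp}
Let $\LL$ be the smallest class of algebras which contains $\Lambda$ and is
closed under isomorphism and under $L\mapsto L\ltimes M$. After Section
\ref{cres} we use only the structure of \S\ref{ssph}, the bijection between the
models, and the following.
\begin{enumerate}
\item[(H1)] For each model $A$ of $\C$ or of $\D$, the functor $\map(A,-)$
preserves geometric realizations.
\item[(H2)] $T$ has a right adjoint $R$.
\item[(H3)] For $L\in\LL$, the map $\phi_L$ is bijective and $\pi_1TBL=0$.
\end{enumerate}

\section{Adjoints in resolution model categories}\label{cres}

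We recall what is needed of the resolution model structure on $\C=s\hC$; see
\cite{DKS1,Bou}. Write $c$ for the constant simplicial object functor. The
models are constant on cofibrant objects of $\hC$, which we denote by the same
letters. More generally $cA'$ is cofibrant whenever $A'\in\hC$ is cofibrant
and weakly equivalent to a model. The simplicial structure is given by
$(X\otimes N)_i=\coprod_{N_i}X_i$. Degreewise weak equivalences are weak
equivalences, Reedy trivial cofibrations are cofibrations, and the fibrant
objects are the Reedy fibrant ones.

In this section $T$ satisfies (T1)--(T4).

\begin{lemma}\label{lreal}
For each model $A$ there is a natural equivalence
\begin{equation}\label{emap}
\map(A,X)~\simeq~\bigl|\,[i]\mapsto\map_{\hC}(A,X_i)\,\bigr|.
\end{equation}
Property \textup{(H1)} holds, and $T$ preserves geometric realizations.
\end{lemma}

\begin{proof}
We may take $X$ Reedy fibrant. Choose a cosimplicial resolution $A^\bullet$ of
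$A$ in $\hC$, and consider the bisimplicial set $\Hom_{\hC}(A^j,X_i)$. For
fixed $i$ it is $\map_{\hC}(A,X_i)$. For fixed $j$ it is $\map(cA^j,X)$, and
$A^j\to A$ makes this equivalent to $\map(A,X)$. Realizing in the two possible
orders gives \eqref{emap}.

Simplicial objects of the underlying $\infty$-category may be represented by
strict simplicial objects $V_\bullet$ of $\C$ \cite[Theorem 7.9.8]{Ci}. By
\eqref{emap} there is a natural equivalence
$$
\map(A,\diag V)\simeq|\map(A,V_\bullet)|.
$$
Hence $\diag$ preserves degreewise weak equivalences. It is also the
realization functor of the simplicial model category $\C$, so it computes
$|V_\bullet|$ for every $V_\bullet$. The same holds in $\D$.

Thus $\map(A,-)$ commutes with geometric realization up to natural
equivalence. So does $T$: we have $T\diag V=\diag TV$, and if $V_\bullet$ is
Reedy cofibrant then $\diag V$ and all the $V_i$ are cofibrant. Naturality for
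the map from $V_\bullet$ to the constant object on $|V_\bullet|$ shows that in
both cases the canonical comparison map is an equivalence.
\end{proof}

\begin{lemma}\label{lbrown}
Every object of $\C$ is a geometric realization of coproducts of models. Every
functor $\Phi$ from $\C^{\mathrm{op}}$ to spaces which takes colimits in $\C$
to limits is representable.
\end{lemma}

\begin{proof}
We construct cofibrations $\ast=W^{-1}\to W^0\to\dotsb$ and compatible points
of the spaces $\Phi(W^m)$, such that the induced maps $\map(A,W^m)\to\Phi(A)$
are $m$-connected for all models $A$. Given $W^{m-1}$, consider squares
$$
\xymatrix{
\partial\Delta^k\ar[r]\ar[d]&\map(A,W^{m-1})\ar[d]\\
\Delta^k\ar[r]&\Phi(A).
}
$$
For each $A$ and each homotopy class of squares with $k=m$, use the top row to
attach $A\otimes\Delta^m$ to $W^{m-1}$ along $A\otimes\partial\Delta^m$. The
bottom rows extend the chosen point of $\Phi(W^{m-1})$ over these cells. Let
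$W^m$ be a Reedy fibrant replacement of the result.

Up to weak equivalence, we have added a coproduct of models in each simplicial
degree, and nothing in degrees below $m$. So $W^{m-1}\to W^m$ is
$(m-1)$-connected, by \eqref{emap} and (R1). Therefore any square as above for
$W^m$, with $k\leq m$, comes from one for $W^{m-1}$. It has a diagonal filler,
by induction if $k<m$ and by construction if $k=m$. This completes the
induction.

Let $W$ be the colimit. Each $W^m\to W$ is a weak equivalence in degrees
$\leq m$, hence $m$-connected. So the resulting transformation
$\map(-,W)\to\Phi$ is an equivalence on models.

For $\Phi=\map(-,X)$ this says that $X\simeq W$. But $W$ is the diagonal of
$[i]\mapsto cW_i$, and each $cW_i$ is equivalent to a coproduct of models.
This proves the first assertion. It follows that for any $\Phi$ the
transformation $\map(-,W)\to\Phi$ is an equivalence on all objects.
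\end{proof}

\begin{prop}\label{pspecial}
A special spherical functor satisfies \textup{(H1)--(H3)}.
\end{prop}

\begin{proof}
Lemma \ref{lreal} gives (H1). Since $T$ preserves geometric realizations and
coproducts of models, it preserves all coproducts, by the first part of Lemma
\ref{lbrown}. It then preserves all colimits, as these are built from
coproducts and geometric realizations by the Bousfield--Kan formula. So
$\map(T-,Z)$ is representable for each $Z\in\D$, which is (H2). Finally, (T3)
shows that $\phi_{L\ltimes M}$ is bijective whenever $\phi_L$ is. Together
with (T4) this gives (H3).
\end{proof}

\section{Connectivity in the comparison sequence}\label{cconn}

From now on we assume (H1)--(H3). By adjunction $\pi_kRZ=\pi_kZ$, and we use
this to regard homotopy groups in $\D$ as algebras and modules for $\C$. Let
$\Gamma X$ be the fiber of the unit $X\to RTX$. Then
$\Gamma_kX=\pi_k\Gamma X$, and \eqref{eles} is the long exact sequence of the
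unit.

\begin{lemma}\label{lres}
Let $f:X\to Y$ be $n$-connected, with $n\geq1$. Then $f$ factors through a
simplicial object, $X\to U_\bullet\to Y$, such that $|U_\bullet|\simeq Y$, the
map $X\to U_i$ is an equivalence for $i\leq n$, and each $\pi_0U_i$ has the
form $\pi_0X\ltimes M$.
\end{lemma}

\begin{proof}
Put $N_i=\sk_n\Delta^i$ and $U_i=Y\times_{Y^{N_i}}X^{N_i}$. Constant maps give
$X\to U_i$, which is an equivalence for $i\leq n$ since $N_i$ is then
contractible.

The fiber of $\map(A,U_i)\to\map(A,Y)$ over a point is $\map(N_i,S)$, where
$S$ is the corresponding fiber of $\map(A,f)$, an $(n-1)$-connected Kan
complex. For fixed $j$, the bisimplicial set $\Hom(N_i\times\Delta^j,S)$ is
$\cosk_n(S^{\Delta^j})$. This is the $(n-1)$-st Postnikov section of
$S^{\Delta^j}$, so it is contractible. Thus
$|\map(A,U_\bullet)|\to\map(A,Y)$ has contractible fibers, and
$|U_\bullet|\simeq Y$ by (H1).

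Each $N_i$ is equivalent to a possibly empty wedge of $n$-spheres, hence is a
homotopy cogroup. So evaluation at a vertex makes $U_i$ a homotopy group
object over $X$. By the Mayer--Vietoris sequence, $\pi_0$ preserves products
over $X$ of objects which have sections. Therefore $\pi_0U_i$ is a group
object over $\pi_0X$, and it is abelian by the Eckmann--Hilton argument.
\end{proof}

\begin{prop}\label{pconn}
Suppose that $\pi_0X$ and $\pi_0Y$ belong to $\LL$.
\begin{enumerate}
\item[(a)] The unit $X\to RTX$ is $1$-connected: $h_0$ is bijective and
$\Gamma_0X=0$.
\item[(b)] If $f:X\to Y$ is $n$-connected, $n\geq0$, then $Tf$ is
$n$-connected, and $\Gamma_kf$ is an isomorphism for all $k\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
The case $n=0$ of (b) follows from (a). So let $n\geq1$, and take $U_\bullet$
from Lemma \ref{lres}. Note that each $\pi_0U_i$ belongs to $\LL$.

The functor $\map(A,RT-)=\map(TA,T-)$ preserves geometric realizations, so
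$Tf$ is $n$-connected by (R1). Applying this to the $1$-connected map
$X\to P_0X$, and using (H3), we see that $h_0$ is bijective for every object
with $\pi_0$ in $\LL$.

Consequently (R2) applies to $\map(A,U_\bullet)\to\map(A,RTU_\bullet)$, and
gives
$$
\map(A,\Gamma Y)\simeq|\map(A,\Gamma U_\bullet)|.
$$
So $\Gamma f$ is $n$-connected by (R1). For $X\to P_0X$ this yields
$\Gamma_0X\cong\Gamma_0P_0X$, which vanishes by (H3). This proves (a).

In particular $\Gamma_0U_{n+1}=0$. Hence $\Gamma X\to\Gamma U_i$ is an
equivalence for $i\leq n$ and is $0$-connected for $i=n+1$. Now (R1) shows
that $\Gamma f$ is in fact $(n+1)$-connected.
\end{proof}

\section{The fiber of $T$}\label{cfib}

\begin{defn}\label{dmod}
An \emph{$n$-th modified Postnikov section} of $X$ is an $(n+1)$-connected map
$q:X\to Y$ such that $Y$ is $(n+1)$-truncated and
$\Ker\pi_{n+1}q=\Ker h_{n+1}$.
\end{defn}

In \cite[5.21]{Bl} such a section is obtained by coning off $\Ker h_{n+1}$ and
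applying $P_{n+1}$. Any $q$ as above extends over the cones, and so is
equivalent to that one.

\begin{defn}\label{dstage}
Let $n\geq-1$. An \emph{$n$-stage} for $G$ is an $(n+1)$-truncated object
$Y\in\C$, with $\pi_0Y\cong\Lambda$ and $h_{n+1}$ injective, together with an
equivalence $\rho:P_{n+1}G\to P_{n+1}TY$.

A \emph{lift} of $\rho$ is a map $\lambda:P_{n+2}G\to P_{n+2}TY$ together with
a homotopy $P_{n+1}\lambda\simeq\rho$.

An \emph{extension} of $(Y,\rho)$ consists of an $(n+1)$-stage $(Y',\rho')$,
an $(n+1)$-connected map $p:Y'\to Y$, and a homotopy making
$P_{n+2}Tp\circ\rho'$ a lift of $\rho$. A \emph{tower} for $G$ is a sequence
of $n$-stages $\Xh{n}$, each extending the preceding one.
\end{defn}

For $n\geq0$ these are the stages of \cite[\S6.1]{Bl}. It is convenient to
start one step earlier, with $\Xh{-1}=B\Lambda$.

\subsection{The obstruction class}\label{sobs}
Fix an $n$-stage $(Y,\rho)$. Since $\pi_{n+2}Y=0$ and $h_{n+1}$ is injective,
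$\partial:\pi_{n+2}TY\to\Gamma_{n+1}Y$ is an isomorphism. So the composite
$$
G\to P_{n+1}G\xra{\ \rho\ }P_{n+1}TY\xra{k_{n+1}}E^\Lambda(\Gamma_{n+1}Y,n+3)
$$
defines a class $\chi_n\in\HL{n+3}{G}{\Gamma_{n+1}Y}$.

Maps into $P_{n+2}TY$ from $P_{n+2}G$ are the same as maps from $G$. By
\eqref{ekinv}, the space of lifts of $\rho$ is therefore the space of
homotopies over $B\Lambda$ from this composite to the zero section. Hence a
lift exists if and only if $\chi_n=0$, and the homotopy classes of lifts then
form a torsor under $\HL{n+2}{G}{\Gamma_{n+1}Y}$.

\subsection{The next stage}
Write $Z=P_{n+2}G$ and $Q=P_{n+2}TY$. Given a lift $\lambda:Z\to Q$, form the
pullback
\begin{equation}\label{epb}
\vcenter{\xymatrix{
Y_\lambda\ar[r]\ar[d]_{p}&RZ\ar[d]^{R\lambda}\\
Y\ar[r]&RQ,
}}
\end{equation}
in which the bottom map is adjoint to the projection $TY\to Q$. Let
$e:TY_\lambda\to Z$ be adjoint to the top map.

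\begin{lemma}\label{lpb}
\textup{(a)} The map $P_{n+2}e$ is an equivalence. Its inverse, together with
$p$, makes $Y_\lambda$ an extension of $(Y,\rho)$ with associated lift
$\lambda$.

\textup{(b)} Let $u:X\to Y_\lambda$ be a map such that $\pi_0X\cong\Lambda$,
$pu$ is $(n+1)$-connected, and $P_{n+2}(e\circ Tu)$ is an equivalence. Then
$u$ is an $(n+1)$-st modified Postnikov section of $X$.
\end{lemma}

\begin{proof}
The object $Y_\lambda$ is $(n+2)$-truncated, since the other three corners of
\eqref{epb} are. The map $p$ is $(n+1)$-connected, since $R\lambda$ is. The
bottom map is $1$-connected by Proposition \ref{pconn}(a), hence so is the top
map. Thus all four maps are bijective on $\pi_0$.

Let $F$ be the common fiber of the horizontal maps. The long exact sequence of
the bottom map shows that $\pi_kF=0$ for $k\geq n+2$. Comparing it with
\eqref{eles} shows that $\Gamma_kY\to\pi_kF$ is an isomorphism for $k\leq n+1$.

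Now let $u:X\to Y_\lambda$ be any map with $\pi_0X\cong\Lambda$ and $pu$
$(n+1)$-connected, and put $v=e\circ Tu$. We have a map of fiber sequences
$$
\xymatrix{
\Gamma X\ar[r]\ar[d]_{\gamma}&X\ar[r]\ar[d]_{u}&RTX\ar[d]^{Rv}\\
F\ar[r]&Y_\lambda\ar[r]&RZ,
}
$$
and both long exact sequences end in a bijection on $\pi_0$. Pasting the right
square to \eqref{epb} identifies $\gamma$ with the composite
$\Gamma X\to\Gamma Y\to F$. By Proposition \ref{pconn}(b), $\pi_k\gamma$ is
therefore bijective for $k\leq n+1$. Since $\pi_{n+2}F=0$, the map
$\pi_{n+2}\gamma$ is onto, and
\begin{equation}\label{eker}
\Ker\pi_{n+2}u=\Ker(\pi_{n+2}v\circ h_{n+2}).
\end{equation}

For (a), take $u$ to be the identity. The five lemma shows that $\pi_ke$ is
bijective for $k\leq n+2$, and \eqref{eker} shows that $h_{n+2}$ is injective.
The square \eqref{epb} supplies the homotopy
$\lambda\circ P_{n+2}e\simeq P_{n+2}Tp$.

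For (b), we are given that $\pi_kv$ is bijective for $k\leq n+2$. The five
lemma shows that $\pi_ku$ is bijective for $k\leq n+1$ and onto for $k=n+2$.
By \eqref{eker}, the kernel of $\pi_{n+2}u$ is $\Ker h_{n+2}$.
\end{proof}

We can now prove the theorem in full.

\begin{thm}\label{tmain}
Let $T:\C\to\D$ be a special spherical functor, or more generally a functor as
in \S\ref{shyp}, and let $G$ and $\Lambda$ be as in \S\ref{sspecial}.
\begin{enumerate}
\item[(a)] $G$ has a realization if and only if there is a tower for $G$. More
precisely, a realization $X$ has modified Postnikov sections $X\to\Xh{n}$
which form a tower for $G$ by way of the maps $G\simeq TX\to T\Xh{n}$, and
$X\simeq\holim_n\Xh{n}$. Every tower for $G$ arises in this way from its
limit.
\item[(b)] An $n$-stage $(Y,\rho)$ has an extension if and only if
$\chi_n\in\HL{n+3}{G}{\Gamma_{n+1}Y}$ vanishes.
\item[(c)] The space of extensions of $(Y,\rho)$ is equivalent to the space of
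lifts $\lambda$ of $\rho$. If $\chi_n=0$, the equivalence classes of
extensions form a torsor under $\HL{n+2}{G}{\Gamma_{n+1}Y}$.
\item[(d)] Let $n\geq0$, let $Y'$ be the extension corresponding to $\lambda$,
and put $K_{n+1}=\Cok\pi_{n+2}\lambda$. Then $P_{n+1}Y'\to Y$ is the fiber,
over $B\Lambda$, of a class $\hat k_n\in\HL{n+2}{Y}{K_{n+1}}$. This map is
classified up to equivalence by the orbit of $\hat k_n$ under
$\Aut_\Lambda(K_{n+1})$ and the self-equivalences of $Y$ over $B\Lambda$. In
particular, $\hat k_n$ determines the extension of modules
\begin{equation}\label{eext}
0\to K_{n+1}\to\pi_{n+1}Y'\to\pi_{n+1}Y\to0.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{pspecial}, (H1)--(H3) hold in either case.

\emph{Parts \textup{(b)} and \textup{(c)}.} In view of \S\ref{sobs}, it is
enough to show that the space of extensions with a given lift $\lambda$ is
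contractible. The data of such an extension are a map $Y'\to Y$ and an
equivalence $\rho':Z\to P_{n+2}TY'$ over $Q$. By adjunction, the inverse of
$\rho'$ amounts to a map $Y'\to RZ$ over $RQ$. So the data amount to a map
$u:Y'\to Y_\lambda$, subject to the conditions of Definition \ref{dstage}.

These conditions hold if $u$ is an equivalence, by Lemma \ref{lpb}(a).
Conversely, suppose that they hold. By Lemma \ref{lpb}(b), $u$ is
$(n+2)$-connected and $\Ker\pi_{n+2}u=\Ker h_{n+2}=0$. Both objects are
$(n+2)$-truncated, so $u$ is an equivalence. The space in question is thus the
space of equivalences with target $Y_\lambda$, which is contractible.

\emph{Part \textup{(a)}.} Let $X$ be a realization, and identify $G$ with
$TX$. Start with $X\to P_0X=\Xh{-1}$. Suppose that $q:X\to Y$ is an $n$-th
modified Postnikov section and that $(Y,P_{n+1}Tq)$ is an $n$-stage. Take
$\lambda=P_{n+2}Tq$. Then $q$ and the adjoint of the projection $TX\to Z$
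define a map $u:X\to Y_\lambda$, for which $e\circ Tu$ is that projection. By
Lemma \ref{lpb}, $u$ is the next modified Postnikov section, and
$(Y_\lambda,P_{n+2}Tu)$ is an extension of $Y$. This constructs the tower. Its
homotopy groups stabilize to those of $X$, so its limit is $X$.

Conversely, let $X$ be the limit of a tower for $G$. By the Milnor sequence,
$X\to\Xh{n}$ is $(n+1)$-connected. So is $TX\to T\Xh{n}$, by Proposition
\ref{pconn}(b). We obtain compatible equivalences
$$
P_nG\simeq P_nT\Xh{n}\simeq P_nTX,
$$
and in the limit $G\simeq TX$. Under this equivalence the map
$P_{n+1}TX\to P_{n+1}T\Xh{n}$ is the given $\rho$, so it is bijective on
$\pi_{n+1}$. Since $h_{n+1}$ is injective for $\Xh{n}$, the kernel of
$\pi_{n+1}X\to\pi_{n+1}\Xh{n}$ is $\Ker h_{n+1}$, as required.

\emph{Part \textup{(d)}.} The map $p:Y'\to Y$ is an equivalence on $P_n$, and
maps $J=\pi_{n+1}Y'$ onto $I=\pi_{n+1}Y$. Since $\pi_{n+2}Y=0$, the kernel of
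$J\to I$ is $\pi_{n+1}$ of the fiber of $p$. By \eqref{epb} this is
$\pi_{n+1}$ of the fiber of $\lambda$, which is $K_{n+1}$. This gives
\eqref{eext}.

The map of squares \eqref{ekinv} induced by $p$ allows us to form
$$
E=E^\Lambda(J,n+2)\times_{E^\Lambda(I,n+2)}B\Lambda.
$$
This object has a section and has the homotopy of $E^\Lambda(K_{n+1},n+2)$, so
the two are equivalent. Pasting pullback squares gives
$$
Y\simeq P_nY\times_{E^\Lambda(J,n+2)}E
\qquad\text{and then}\qquad
P_{n+1}Y'\simeq Y\times_EB\Lambda.
$$
Let $\hat k_n$ be the projection $Y\to E$. The diagram
$Y\to E\leftarrow B\Lambda$ depends functorially on the map $P_{n+1}Y'\to Y$,
and recovers it by pullback. So each determines the other up to equivalence,
which is the asserted classification.
\end{proof}

\begin{remark}
If $Y$ and $Y'$ belong to the tower of a realization $X$, then \eqref{eext} is
the extension $\Ker h_{n+1}\to\pi_{n+1}X\to\Image h_{n+1}$. In \cite{Bl} its
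two ends are written $\Cok\pi_{n+2}Tr$ and $\Ker\pi_{n+1}Tr$, where
$r:X\to P_nX$. The descriptions agree by the naturality of \eqref{eles}, since
$\Gamma_kr$ is an isomorphism for $k\leq n+1$.
\end{remark}

\section{Applying the theorem}\label{cex}

We check that the theorem covers the three functors to which Blanc applies his.

\subsection{Homotopy groups}
Let $T=\pi_\ast$ be the functor from simplicial spaces to simplicial
$\Pi$-algebras. It satisfies (T1) and (T2). The spiral exact sequence
\cite[8.1]{DKS2} shows that $h_0$ is always bijective and $h_1$ is always
onto, which gives (T3) and (T4). So Theorem \ref{tmain} applies to every
simplicial $\Pi$-algebra $G$.

\subsection{Chains and suspension}\label{schains}
For these two functors it is simplest to verify \S\ref{shyp} directly. Let
$\C$ be simply connected pointed spaces, with the model $S^2$. Our $\pi_k$ is
then the classical $\pi_{k+2}$. Algebras and modules are abelian groups,
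$BL=K(L,2)$, and \S\ref{ssph} is classical Postnikov theory.

For reduced chains, $\D$ consists of chain complexes with homology in degrees
$\geq2$, the model is $\bZ[2]$, and $R$ is the Dold--Kan functor. For
suspension, $\D$ consists of $2$-connected pointed spaces, the model is $S^3$,
and $R=\Omega$. In both cases (H1) holds because $\Omega$ commutes with
geometric realizations of connected pointed spaces \cite[Theorem B.4]{BF}.
Property (H3) is the Hurewicz theorem in the first case and the Freudenthal
theorem in the second.

\begin{remark}\label{rfree}
The two classes in the theorem form a complete invariant of an extension, but
not every pair of classes occurs. Let $G$ be the reduced chain complex of
$S^2$, with $0$-stage $Y=\mathbb{C}P^\infty$. In classical indexing,
$K_1=H_4Y=\bZ$, and $\hat k_0$ lies in $H^4(Y;\bZ)\cong\bZ$. The fiber of $d$
times a generator has $H_3\cong\bZ/d$. Since $H_3G=0$, only $d=\pm1$ comes
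from an extension. Thus the class chosen in \cite[\S6.6]{Bl} has to be the one
that $\lambda$ dictates.
\end{remark}

\begin{remark}
Simple connectivity cannot be dropped in \S\ref{schains}. On all connected
spaces the chain functor is not special, since abelianization replaces a
module by its coinvariants and so violates (T3). The conclusion also fails
there. For $X=S^1\vee S^2$, the modified Postnikov section with top homotopy
group $\pi_2$ is $Y=S^1\times\mathbb{C}P^\infty$. The cokernel of
$H_3X\to H_3Y$ is $\bZ$, whereas the kernel of $\pi_2X\to\pi_2Y$ has infinite
rank, contrary to \eqref{eext}.
\end{remark}

\begin{thebibliography}{DKS2}

\bibitem[Bal]{Bal}
W.~Balderrama, ``Deformations of homotopy theories via algebraic theories'',
arXiv:2108.06801.

\bibitem[BP]{BP}
W.~Balderrama \& P.~Pstr\k{a}gowski, ``Unstable synthetic deformations II:
Infinitesimal extensions'', arXiv:2601.08812.

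\bibitem[Ba]{Ba}
H.-J.~Baues, \textit{Combinatorial Foundation of Homology and Homotopy},
Springer, Berlin, 1999.

\bibitem[Bl]{Bl}
D.~Blanc, ``Comparing homotopy categories'', arXiv:math/0606458 (2006).

\bibitem[BDG]{BDG}
D.~Blanc, W.G.~Dwyer, \& P.G.~Goerss, ``The realization space of a
$\Pi$-algebra: a moduli problem in algebraic topology'',
\textit{Topology} \textbf{43} (2004), pp.~857--892.

\bibitem[Bou]{Bou}
A.K.~Bousfield, ``Cosimplicial resolutions and homotopy spectral sequences in
model categories'', \textit{Geom.\ Topol.} \textbf{7} (2003), pp.~1001--1053.

\bibitem[BF]{BF}
A.K.~Bousfield \& E.M.~Friedlander, ``Homotopy theory of $\Gamma$-spaces,
spectra, and bisimplicial sets'', in \textit{Lecture Notes in Math.}
\textbf{658}, Springer, Berlin, 1978, pp.~80--130.

\bibitem[Br]{Br}
E.H.~Brown, Jr., ``Cohomology theories'', \textit{Ann.\ Math.\ (2)}
\textbf{75} (1962), pp.~467--484.

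\bibitem[Ci]{Ci}
D.-C.~Cisinski, \textit{Higher Categories and Homotopical Algebra},
Cambridge U.\ Press, Cambridge, 2019.

\bibitem[Dr]{Dr}
E.~Dror, ``Acyclic spaces'', \textit{Topology} \textbf{11} (1972),
pp.~339--348.

\bibitem[DD]{DD}
E.~Dror \& W.G.~Dwyer, ``A Whitehead theorem for long towers of spaces'',
\textit{Israel J.\ Math.} \textbf{29} (1978), pp.~141--154.

\bibitem[Du]{Du}
B.I.~Dundas, ``Relative $K$-theory and topological cyclic homology'',
\textit{Acta Math.} \textbf{179} (1997), pp.~223--242.

\bibitem[DKS1]{DKS1}
W.G.~Dwyer, D.M.~Kan, \& C.R.~Stover, ``An $E^2$ model category structure for
pointed simplicial spaces'', \textit{J.\ Pure Appl.\ Alg.} \textbf{90} (1993),
pp.~137--152.

\bibitem[DKS2]{DKS2}
W.G.~Dwyer, D.M.~Kan, \& C.R.~Stover, ``The bigraded homotopy groups
$\pi_{i,j}X$ of a pointed simplicial space $X$'',
\textit{J.\ Pure Appl.\ Alg.} \textbf{103} (1995), pp.~167--188.

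\bibitem[ER]{ER}
J.~Ebert \& O.~Randal-Williams, ``Semi-simplicial spaces'',
\textit{Algebr.\ Geom.\ Topol.} \textbf{19} (2019), pp.~2099--2150.

\bibitem[Lu]{Lu}
J.~Lurie, \textit{Higher Topos Theory}, Ann.\ Math.\ Studies \textbf{170},
Princeton U.\ Press, Princeton, 2009.

\bibitem[P]{P}
P.~Pstr\k{a}gowski, ``Moduli of spaces with prescribed homotopy groups'',
\textit{J.\ Pure Appl.\ Alg.} \textbf{227} (2023); arXiv:1705.05761.

\bibitem[W]{W}
J.H.C.~Whitehead, ``A certain exact sequence'', \textit{Ann.\ Math.\ (2)}
\textbf{52} (1950), pp.~51--110.

\end{thebibliography}
\end{document}
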